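\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\ver}{\mathcal V}
\newcommand{\hor}{\mathcal H}
\newcommand{\Ad}{\mathcal A}
\newcommand{\dif}{\mathrm d}
\newcommand{\T}{\mathbf T}
\newcommand{\At}{\mathbf A}
\newcommand{\Alt}{\mathfrak A}

\title[The fundamental equations: a short proof]{A short proof of the fundamental equations of a pseudo-Finsler submersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

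\begin{document}

\begin{abstract}
We give a short proof of the fundamental equations of a pseudo-Finsler submersion, which are due to Huber and Javaloyes \cite{HJ}. The generalised Gauss equation and its dual are obtained as two cases of one identity, and no fiber derivative of the vertical or horizontal projection is computed. Along the way we correct some signs.
\end{abstract}
\maketitle

\section{Introduction}

A submersion relates three geometries: those of the total space, the fibers and the base. For Riemannian metrics, the relations between their curvatures were found by O'Neill \cite{ON} and Gray \cite{Gray}. Finsler submersions were studied by \'Alvarez Paiva and Dur\'an \cite{AD}, and a formula for the curvature of horizontal flags was obtained with Jacobi curves in \cite{DV}. The equations for the whole curvature tensor of the Chern connection, in any signature, are the main result of Huber and Javaloyes \cite{HJ}. They comprise a unified equation, its seven components, and a Gauss and a dual Gauss equation, which bring in the curvatures of the fibers and the base \cite[Theorem 1, Corollary 5, Theorem 2]{HJ}. We know of no other derivation of the complete set. The purpose of this note is to prove all of them in a simpler way.

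Most of the work in \cite{HJ} goes into the last two equations. They are reached through the vertical and horizontal curvature tensors, which are built from projections that depend on a direction. This requires the fiber derivatives of the projections, a rule for commuting fiber and covariant derivatives, and formulas converting those tensors to a fixed reference field \cite[Lemma 1, Propositions 1 and 7]{HJ}. The vertical case is then imported from the theory of submanifolds \cite[Theorem 5]{HJ22}. The horizontal case has a separate proof, which uses a comparison of Cartan tensors and an expression of the tensor $\At$ by Lie brackets \cite[Corollary 1, Propositions 5 and 10]{HJ}.

None of these steps is needed here. We fix the reference field $V$ \emph{before} splitting the curvature, so that only an ordinary affine connection has to be split, and its off-diagonal part can be read from the compatibility with the metric. Next, we take for $V$ the lift of a field of the fiber or of the base which is parallel at one point. The two cases then become the same computation. Apart from the implicit function theorem, we only use the existence of the Chern connection as a derivation of anisotropic tensors.

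Several ingredients are known. The anisotropic calculus and the use of fields parallel at a point come from \cite{Jav19,Jav20} and are also exploited in \cite{HJ}, from which we take all the definitions. The block decomposition of a curvature tensor is standard (see for example \cite[Chapter I]{Kob}), and our proof of the unified equation is the expansion of \cite{HJ} written with commutators. Treating fibers and base together has a Riemannian precedent in the Gauss equation of a non-integrable distribution \cite{Gray,ML}.

Section \ref{s:man} fixes the notation. In Section \ref{s:sub} we compare the metrics of the total space and the base. Section \ref{s:TA} contains the properties of the tensors $\T$ and $\At$ and a Gauss formula valid for both the fibers and the base (Proposition \ref{p:gauss}). In Section \ref{s:eq} we prove the fundamental equations (Theorem \ref{t:unified}, Corollary \ref{c:seven} and Theorem \ref{t:gauss}) and apply them to the flag curvature. Four of the equations are printed with sign slips in the arXiv version of \cite{HJ}, whose numbering we follow; these are listed in Remark \ref{r:signs}.

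\section{Pseudo-Finsler metrics}\label{s:man}

Let $\Ad\subset T\M\setminus 0$ be open and invariant under positive dilations. Its elements, and the local vector fields with values in it, are called \emph{admissible}. An \emph{anisotropic tensor} $S$ assigns smoothly to each $v\in\Ad\cap T_p\M$ a tensor $S_v$ on $T_p\M$. Its fiber derivative is $(\dot\partial_eS)_v=\frac{\dif}{\dif t}S_{v+te}|_{t=0}$. Evaluating $S$ on an admissible field $V$ gives an ordinary tensor field $S_V$.

\begin{definition}
A \emph{pseudo-Finsler metric} is a smooth function $L\colon\Ad\to\R$, positively homogeneous of degree two, such that $g_v(e,h)=\frac12(\dot\partial_e\dot\partial_hL)_v$ is non-degenerate for every $v\in\Ad$.
\end{definition}

The Cartan tensor $C=\frac12\dot\partial g$ is totally symmetric, and we define $C^\sharp$ by $g(C^\sharp(e,h),b)=C(e,h,b)$. Homogeneity gives $(\dot\partial_eL)_v=2g_v(v,e)$ and $C_v(v,\cdot,\cdot)=0$.

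Capital letters $E,H,B,V,\dots$ will denote ordinary local vector fields, and $e,h,b,v,\dots$ their values at a point $p$. We abbreviate
\[
\Alt_{e,h}\{F(e,h)\}=F(e,h)-F(h,e),
\]
where the extensions $E,H$, if they occur, are exchanged too.

The Chern connection $\nabla$ (see \cite{Jav19,Jav20}) is given in each chart by symmetric Christoffel symbols $\Gamma_v$ depending smoothly on $v\in\Ad$, so that $\nabla^v_eH=\dif H(e)+\Gamma_v(e,h)$. Thus $\nabla_EH$ is an anisotropic vector field, and every admissible $V$ yields a torsion-free affine connection $\nabla^V$. The formula
\begin{equation}\label{e:chain}
(\nabla_eS)_v=\nabla^V_e(S_V)-(\dot\partial_{\nabla^v_eV}S)_v
\end{equation}
does not depend on the extension $V$ of $v$, and makes $\nabla_E$ a derivation of anisotropic tensors that commutes with contractions. The Chern connection satisfies $\nabla g=0$, that is,
\begin{equation}\label{e:metric}
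e(g_V(H,B))=g_v(\nabla^v_eH,b)+g_v(h,\nabla^v_eB)+2C_v(h,b,\nabla^v_eV).
\end{equation}
Its curvature tensor is $R(E,H)B=[\nabla_E,\nabla_H]B-\nabla_{[E,H]}B$, and its fiber derivative is the tensor $P_v(e,h,b)=\frac{\dif}{\dif t}\nabla^{v+tb}_eH|_{t=0}$. Taking $S=\nabla_HB$ in \eqref{e:chain}, we get
\begin{equation}\label{e:curv}
R_v(e,h)b=\Alt_{e,h}\big\{\nabla^v_e(\nabla^V_HB)-P_v(h,b,\nabla^v_eV)\big\}-\nabla^v_{[E,H]}B.
\end{equation}

\section{Submersions and horizontal lifts}\label{s:sub}

Let $\sigma\colon(\M,L)\to(\B,\tilde L)$ be a submersion between pseudo-Finsler manifolds. The vectors in $\ver_p=\ker\dif\sigma_p$ are \emph{vertical}, and those $g_v$-orthogonal to $\ver_p$ are \emph{$g_v$-horizontal}. An admissible $v$ is \emph{horizontal} if it is $g_v$-horizontal, and $\hor_p$ denotes the set of horizontal vectors at $p$. We put a hat on the objects of the fibers and a tilde on those of the base, and write $\tilde e=\dif\sigma(e)$.

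\begin{definition}
The map $\sigma$ is a \emph{pseudo-Finsler submersion} if $L$ restricts to a pseudo-Finsler metric on each fiber and, for every horizontal $v$, the vector $\tilde v$ is admissible and $\tilde L(\tilde v)=L(v)$.
\end{definition}

From now on $\sigma$ is such a submersion. As in \cite{HJ}, we restrict $\Ad$ to the open set of those $v$ for which $\ver_p$ is $g_v$-non-degenerate, since the fundamental tensors are defined only there. Every vector then splits as $e=e^\top_v+e^\bot_v$, with $e^\top_v$ vertical and $e^\bot_v$ $g_v$-horizontal. The splitting is smooth in $v$, because $e^\top_v=\sum G^{ij}g_v(e,U_i)U_j$, where $(U_i)$ is a local vertical frame and $(G^{ij})$ is the inverse of $(g_v(U_i,U_j))$. We reserve $s,s',u,w$ for vertical vectors and $x,y,z,z'$ for $g_v$-horizontal ones.

The next lemma is known (see \cite[Proposition 2.2]{AD} and \cite[Section 3]{HJ}). We prove it by differentiating the definition twice.

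\begin{lemma}\label{l:lift}
Let $v\in\hor_p$. Every local extension $\tilde V$ of $\tilde v$ is the projection of a horizontal field $V$, defined near $p$, with $V_p=v$. Moreover,
\begin{equation}\label{e:isom}
g_v(x,e)=\tilde g_{\tilde v}(\tilde x,\tilde e)
\end{equation}
for every $g_v$-horizontal $x$ and every $e\in T_p\M$.
\end{lemma}

\begin{proof}
The horizontal vectors are the solutions $a$ of the system $g_a(a,U_i)=0$. Its fiber derivative at $v$ is $e\mapsto(g_v(e,U_i))_i$, which is bijective on $\ver_p$. Choose a field $E$ projecting onto $\tilde V$ with $E_p=v$. The implicit function theorem provides functions $f^i$ vanishing at $p$ such that $V=E+\sum f^iU_i$ is horizontal. It also shows that $\hor_p$ is a submanifold whose tangent space at $v$ is the $g_v$-horizontal space.

Differentiating $L=\tilde L\circ\dif\sigma$ along $\hor_p$ gives $g_a(a,e)=\tilde g_{\tilde a}(\tilde a,\tilde e)$ for $a\in\hor_p$ and $g_a$-horizontal $e$. Both sides vanish for vertical $e$, so the equality holds for all $e$. Now fix $e$ and differentiate it at $a=v$ in the direction $x$.
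\end{proof}

\section{The tensors T and A}\label{s:TA}

For an anisotropic vector field $\mathcal X$, let $\mathcal X^\top$ and $\mathcal X^\bot$ be the anisotropic fields $v\mapsto(\mathcal X_v)^\top_v$ and $v\mapsto(\mathcal X_v)^\bot_v$. We split $\nabla_E=\bar\nabla_E+\chi_E$, where
\[
\bar\nabla_E\mathcal X=(\nabla_E\mathcal X^\top)^\top+(\nabla_E\mathcal X^\bot)^\bot,\qquad
\chi_E\mathcal X=(\nabla_E\mathcal X^\top)^\bot+(\nabla_E\mathcal X^\bot)^\top.
\]
The operator $\bar\nabla_E$ preserves the two summands and $\chi_E$ exchanges them. Since $\chi_E$ is linear over the functions on $\Ad$, $\chi$ is an anisotropic tensor.

\begin{definition}
The \emph{fundamental tensors} of $\sigma$ are $\T_e=\chi_{e^\top}$ and $\At_e=\chi_{e^\bot}$, so that $\chi=\T+\At$.
\end{definition}

In formulas at the point $p$, tensors and projections are evaluated at $v$, and we usually omit this index. Given an admissible field $V$, we also use the ordinary tensor field $\omega$ defined at each point by
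\begin{equation}\label{e:omega}
\omega_eb=\chi_eb-2C^\sharp(b^\bot,\nabla^v_eV)^\top.
\end{equation}
Part (ii) of the next lemma says that $\omega$ is the off-diagonal part of $\nabla^V$.

\begin{lemma}\label{l:TA}
Let $V$ be an admissible extension of $v$.
\begin{enumerate}[(i)]
\item The maps $\chi_e$, $\T_e$ and $\At_e$ are skew-symmetric for $g_v$.
\item If $U$ is vertical and $Y$ is $g_V$-horizontal, then $(\nabla^v_eU)^\bot=\chi_eu=\omega_eu$ and $(\nabla^v_eY)^\top=\omega_ey$.
\item If $E$ is projectable, then $(\nabla^v_uE)^\bot=\chi_eu$. In particular, $\T_uw=\T_wu$.
\item If $v$ is horizontal, then $\At_xv=-\At_vx$. In particular, $\At_vv=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply $\nabla_e$ to $g(H^\top,B^\bot)=0$ and recall that $\chi_e$ exchanges the summands. The first half of (ii) holds because $U^\top=U$ and $U^\bot=0$. Then \eqref{e:metric}, applied to $g_V(Y,U)=0$, gives the second half:
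\[
g_v(\nabla^v_eY,u)=-g_v(y,\chi_eu)-2C(y,u,\nabla^v_eV)=g_v(\omega_ey,u).
\]
Part (iii) follows from (ii), since $\nabla^V_UE-\nabla^V_EU=[U,E]$ is vertical. For (iv), choose $V$ horizontal and projectable, and extend $x$ to a projectable $g_V$-horizontal field $X$. By \eqref{e:isom}, $g_V(V,X)$ is locally constant on the fibers. Hence \eqref{e:metric}, (iii) and (i) give
\[
0=g_v(\At_vu,x)+g_v(v,\At_xu)=-g_v(u,\At_vx+\At_xv)
\]
for every vertical $u$, and $\At_vx+\At_xv$ is vertical.
\end{proof}

\subsection{The Gauss formula and its dual}\label{ss:gauss}

The following two tensors of \cite{HJ} vanish for pseudo-Riemannian metrics.

\begin{definition}\label{d:Q}
For admissible $v$, put $\hat\xi_u=\T_vu-C^\sharp(u,\T_vv)^\top$ and
\begin{align*}
\hat Q_uw&=-\big(\T_vC^\sharp(u,w)+C^\sharp(C^\sharp(u,w)^\top,\T_vv)
+C^\sharp(\hat\xi_u,w)+C^\sharp(u,\hat\xi_w)\big)^\top,\\
\tilde Q_xy&=\big(\At_vC^\sharp(x,y)+C^\sharp(\At_vx,y)+C^\sharp(x,\At_vy)\big)^\bot.
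\end{align*}
For arbitrary vectors, put $\hat Q_eh=\hat Q_{e^\top}(h^\top)$ and $\tilde Q_eh=\tilde Q_{e^\bot}(h^\bot)$.
\end{definition}

Suppose that the admissible vector $v$ is vertical or horizontal. We treat the two cases together with the following notation.
\[
\begin{array}{l|ccc}
 & \N & \Pi & Q\\ \hline
v\text{ vertical} & \text{the fiber through }p & (\cdot)^\top & \hat Q\rule{0pt}{2.8ex}\\
v\text{ horizontal} & \B & (\cdot)^\bot & \tilde Q
\end{array}
\]
The objects of $\N$ carry a check. We identify $\Pi(T_p\M)$, which contains $v$, with the tangent space of $\N$ at $\check p=p$ or $\check p=\sigma(p)$, by means of the identity or of $\dif\sigma$.

Let $\check V,\check E,\check H,\dots$ be vector fields of $\N$ near $\check p$, with $\check V$ extending $v$. We define their \emph{lifts} $V,E,H,\dots$, also indicated by an asterisk, as follows.
\begin{itemize}
\item If $v$ is vertical, they are any vertical extensions of the given fields. In this case identities between fields are meant along the fiber, and will be differentiated only along it.
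\item If $v$ is horizontal, $V$ is given by Lemma \ref{l:lift}, and $E,H,\dots$ are the $g_V$-horizontal fields that project onto $\check E,\check H,\dots$
\end{itemize}
In both cases $g_V(E,H)$ is the pullback of $\check g_{\check V}(\check E,\check H)$; in the second case this is \eqref{e:isom}. We call the lifts \emph{adapted} if the derivatives $\check\nabla^v\check V,\check\nabla^v\check E,\dots$ vanish at $\check p$. Any vectors $v,e,h,\dots$ in $\Pi(T_p\M)$ extend to adapted lifts, because the first derivatives of a field at one point can be prescribed.

\begin{proposition}[Gauss formula and dual Gauss formula]\label{p:gauss}
Let $v$ be vertical or horizontal. Any lifts satisfy
\begin{equation}\label{e:gauss}
\nabla^V_EH=(\check\nabla^{\check V}_{\check E}\check H)^*+Q^V_EH+\omega_EH.
\end{equation}
For adapted lifts, $\nabla^v_eV=\xi_e:=Q_ev+\chi_ev$. This vector equals $\hat\xi_e$ if $v$ is vertical, and $\At_ev$ if $v$ is horizontal.
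\end{proposition}

\begin{proof}
Since $p$ and $v$ are arbitrary, it is enough to prove \eqref{e:gauss} at $p$. By Lemma \ref{l:TA}(ii), we have to show that
\[
D_eh:=\Pi\nabla^v_eH-\check\nabla^v_e\check H
\]
equals $Q_eh$. In charts where $\sigma$ is a coordinate projection, the derivatives of the components of $H$ cancel, leaving $D_eh=\Pi\Gamma_v(e,h)-\check\Gamma_v(e,h)$. So $D$ is symmetric and independent of the extensions, and we may compute it with adapted lifts.

For these, $\Pi\nabla^v_eH=D_eh$. Put $\xi_e=\nabla^v_eV$. As $v^\bot$ is $0$ or $v$, we have $\omega_ev=\chi_ev$, and so $\xi_e=D_ev+\chi_ev$. Now \eqref{e:metric} in $\N$ gives $e(g_V(H,B))=0$, and therefore \eqref{e:metric} in $\M$ reads
\[
g_v(D_eh,b)+g_v(h,D_eb)=-2C(h,b,\xi_e).
\]
Add to this the same equation for $(h,e,b)$ and subtract the one for $(b,e,h)$. By the symmetry of $D$,
\begin{equation}\label{e:D}
g_v(D_eh,b)=C(e,h,\xi_b)-C(h,b,\xi_e)-C(e,b,\xi_h).
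\end{equation}
Taking $e=h=v$ gives $D_vv=0$, so $\xi_v=\chi_vv$. Taking only $h=v$ then gives
\[
\xi_e=\chi_ev-\Pi C^\sharp(e,\chi_vv).
\]
By Lemma \ref{l:TA}, this is $\hat\xi_e$ in the vertical case and $\At_ev=-\At_ve$ in the horizontal one. By skew-symmetry, the term $C(e,h,\xi_b)$ equals, respectively,
\[
-g_v\big(\T_vC^\sharp(e,h)+C^\sharp(C^\sharp(e,h)^\top,\T_vv),b\big)
\qquad\text{or}\qquad
g_v\big(\At_vC^\sharp(e,h),b\big).
\]
Comparing \eqref{e:D} with Definition \ref{d:Q}, we find $D=Q$.
\end{proof}

\subsection{Covariant derivatives}

Let $v$ be again any admissible vector, and put
\[
\delta(e,h)=(\nabla_e\chi)_h-(\nabla_h\chi)_e.
\]
The product rule says that $[\nabla_E,\chi_H]=(\nabla_E\chi)_H+\chi_{\nabla_EH}$ as operators on anisotropic vector fields. Since $\nabla$ has no torsion,
\begin{equation}\label{e:delta}
\delta(E,H)=[\nabla_E,\chi_H]-[\nabla_H,\chi_E]\qquad\text{if }[E,H]=0.
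\end{equation}

\begin{lemma}\label{l:der}
The map $\delta(e,h)-2[\chi_e,\chi_h]$ exchanges the vertical and $g_v$-horizontal spaces. Moreover,
\begin{equation}\label{e:der}
(\nabla_e\chi)_us=(\nabla_e\T)_us-\At_{\chi_eu}s,\qquad
(\nabla_e\chi)_xs=(\nabla_e\At)_xs-\T_s\chi_ex.
\end{equation}
\end{lemma}

\begin{proof}
Substituting $\nabla=\bar\nabla+\chi$ in \eqref{e:delta} shows that the map in question is $[\bar\nabla_E,\chi_H]-[\bar\nabla_H,\chi_E]$, which exchanges the summands. Differentiating $\At_{H^\top}=0$ and $\T_{H^\bot}=0$ gives $(\nabla_e\At)_u=-\At_{\chi_eu}$ and $(\nabla_e\T)_x=-\T_{\chi_ex}$. Together with Lemma \ref{l:TA}(iii), this is \eqref{e:der}.
\end{proof}

\section{The fundamental equations}\label{s:eq}

\begin{definition}
Let $\bar R(E,H)=[\bar\nabla_E,\bar\nabla_H]-\bar\nabla_{[E,H]}$. The \emph{vertical} and \emph{horizontal curvature tensors} are
\[
R^\top(E,H)B=\bar R(E,H)(B^\top),\qquad R^\bot(E,H)B=\bar R(E,H)(B^\bot),
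\]
where $E,H,B$ are ordinary vector fields.
\end{definition}

Both are linear in $E,H,B$ over the functions on $\M$, so they are anisotropic tensors. The values of $R^\top_v$ are vertical and those of $R^\bot_v$ are $g_v$-horizontal. Also $R^\bot_v(e,h)u=0$, because $U^\bot=0$ for a vertical extension $U$ of $u$.

\begin{theorem}[Unified fundamental equation]\label{t:unified}
For every admissible $v$ and all $e,h\in T_p\M$, with $\chi=\T+\At$,
\[
R_v(e,h)=R^\top_v(e,h)+R^\bot_v(e,h)+(\nabla_e\chi)_h-(\nabla_h\chi)_e+\chi_h\chi_e-\chi_e\chi_h.
\]
\end{theorem}

\begin{proof}
Take commuting extensions $E,H$. By \eqref{e:delta},
\[
\bar R(E,H)=[\nabla_E-\chi_E,\nabla_H-\chi_H]=[\nabla_E,\nabla_H]-\delta(E,H)+[\chi_E,\chi_H].
\]
Apply both sides to an ordinary field $B=B^\top+B^\bot$.
\end{proof}

\begin{corollary}[Fundamental equations]\label{c:seven}
For every admissible $v$, vertical $s,s',u,w$ and $g_v$-horizontal $x,y,z,z'$,
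{\allowdisplaybreaks
\begin{align*}
g_v(R_v(w,u)s,s')&=g_v(R^\top_v(w,u)s,s')+g_v(\T_ws,\T_us')-g_v(\T_us,\T_ws'),\tag*{$\{0\}$}\\
g_v(R_v(w,u)s,z)&=g_v((\nabla_w\T)_us,z)-g_v((\nabla_u\T)_ws,z),\tag*{$\{1\}$}\\
g_v(R_v(x,u)s,w)&=g_v(R^\top_v(x,u)s,w)+g_v(\At_xs,\T_uw)-g_v(\T_us,\At_xw),\tag*{$\{1'\}$}\\
g_v(R_v(x,u)s,z)&=g_v((\nabla_x\T)_us,z)-g_v((\nabla_u\At)_xs,z)\tag*{$\{2\}$}\\*
&\qquad-g_v(\At_{\At_xu}s,z)-g_v(\T_ux,\T_sz),\\
g_v(R_v(x,y)s,w)&=g_v(R^\top_v(x,y)s,w)+g_v(\At_xs,\At_yw)-g_v(\At_ys,\At_xw),\tag*{$\{2'\}$}\\
g_v(R_v(x,y)s,z)&=g_v((\nabla_x\At)_ys,z)-g_v((\nabla_y\At)_xs,z)\tag*{$\{3\}$}\\*
&\qquad+g_v(\At_xy,\T_sz)-g_v(\At_yx,\T_sz),\\
g_v(R_v(x,y)z,z')&=g_v(R^\bot_v(x,y)z,z')+g_v(\At_xz,\At_yz')-g_v(\At_yz,\At_xz').\tag*{$\{4\}$}
\end{align*}}
\end{corollary}

\begin{proof}
By Lemma \ref{l:der}, the part of $\delta(e,h)$ that preserves the summands is $2[\chi_e,\chi_h]$. Hence Theorem \ref{t:unified} and skew-symmetry give, for all $e,h$,
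\begin{align*}
g_v(R_v(e,h)s,s')&=g_v(R^\top_v(e,h)s,s')+g_v(\chi_es,\chi_hs')-g_v(\chi_hs,\chi_es'),\\
g_v(R_v(e,h)z,z')&=g_v(R^\bot_v(e,h)z,z')+g_v(\chi_ez,\chi_hz')-g_v(\chi_hz,\chi_ez'),\\
g_v(R_v(e,h)s,z)&=g_v((\nabla_e\chi)_hs-(\nabla_h\chi)_es,z).
\end{align*}
Let $(e,h)$ be $(w,u)$, $(x,u)$ and $(x,y)$ in turn. The first line gives $\{0\}$, $\{1'\}$ and $\{2'\}$. The third line and \eqref{e:der} give $\{1\}$, $\{2\}$ and $\{3\}$. The second line, for $(x,y)$, is $\{4\}$.
\end{proof}

We now bring in the curvature tensors $\hat R$ of the fibers and $\tilde R$ of the base. The proof does not pass through $R^\top$ and $R^\bot$.

\begin{theorem}[Generalised Gauss equation and its dual]\label{t:gauss}
If $v$ is admissible and vertical, then for all vertical $s,u,w$,
\begin{multline*}
(R_v(w,u)s)^\top=\hat R_v(w,u)s+\Alt_{w,u}\Big\{\T_w\T_us+(\hat\nabla_w\hat Q)_us+\hat Q_w\hat Q_us\\
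-P(u,s,\hat Q_wv+\T_wv)^\top-2C^\sharp(\T_us,\hat Q_wv+\T_wv)^\top\Big\}.\tag*{$\{0'\}$}
\end{multline*}
If $v$ is horizontal, then for all $g_v$-horizontal $x,y,z$,
\begin{multline*}
(R_v(x,y)z)^\bot=(\tilde R_{\tilde v}(\tilde x,\tilde y)\tilde z)^*
+\Alt_{x,y}\Big\{\At_x\At_yz-\At_z\At_xy+\tilde Q_y\tilde Q_xz\\
+2\At_z\big(C^\sharp(y,\At_xv)^\top\big)-2\At_x\big(C^\sharp(z,\At_yv)^\top\big)\\
+\big((\nabla_x\tilde Q)_yz+(\dot\partial_{\At_xv}\tilde Q)_yz-P(y,z,\At_xv)\big)^\bot\Big\},\tag*{$\{4'\}$}
\end{multline*}
where the asterisk is the $g_v$-horizontal lift.
\end{theorem}

\begin{proof}
Use the notation of \S\ref{ss:gauss}, and extend $v,e,h,b\in\Pi(T_p\M)$ to adapted lifts. We claim that in both cases
\begin{multline}\label{e:master}
\Pi R_v(e,h)b=\check R_v(e,h)b\\
+\Alt_{e,h}\big\{\omega_e\omega_hb-\omega_b\omega_eh+\Pi\nabla^v_e(Q^V_HB)-\Pi P(h,b,\xi_e)\big\}.
\end{multline}
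Indeed, write $\nabla^V_HB$ as the sum of the three fields in \eqref{e:gauss}, and apply $\Pi\nabla^v_e$. The first field is a lift that vanishes at $p$, so its derivative is given by \eqref{e:gauss} again. The third field lies in the kernel of $\Pi$, so Lemma \ref{l:TA}(ii) applies to it. We get
\[
\Pi\nabla^v_e(\nabla^V_HB)=\check\nabla^v_e(\check\nabla^{\check V}_{\check H}\check B)+\Pi\nabla^v_e(Q^V_HB)+\omega_e\omega_hb.
\]
Since $\check\nabla^v\check V$ and $[\check E,\check H]$ vanish at $\check p$, formula \eqref{e:curv} in $\N$ shows that $\Alt_{e,h}$ turns the first term on the right into $\check R_v(e,h)b$.

Next, \eqref{e:gauss} and the symmetry of $Q$ give $[E,H]_p=\omega_eh-\omega_he$. If $v$ is vertical, this vector is $\T_eh-\T_he=0$. If $v$ is horizontal, it is vertical and Lemma \ref{l:TA}(iii) applies. In either case,
\[
\Pi\nabla^v_{[E,H]}B=\omega_b(\omega_eh-\omega_he).
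\]
Inserting the last two displays in \eqref{e:curv} proves \eqref{e:master}. It remains to write out its terms.

If $v$ is vertical, take $(e,h,b)=(w,u,s)$. Then $\xi_w=\hat Q_wv+\T_wv$, and \eqref{e:omega} gives
\[
\omega_w\omega_us=\T_w\T_us-2C^\sharp(\T_us,\xi_w)^\top,
\]
while $\omega_s\omega_wu=\omega_s\T_wu$ is symmetric in $w,u$ and drops out. By \eqref{e:gauss}, and since the lifts are adapted,
\[
\Pi\nabla^v_w(\hat Q^V_US)=(\hat\nabla_w\hat Q)_us+\hat Q_w\hat Q_us.
\]
This proves $\{0'\}$.

If $v$ is horizontal, take $(e,h,b)=(x,y,z)$. Then $\xi_x=\At_xv$, and \eqref{e:omega} gives
\[
\omega_x\omega_yz=\At_x\At_yz-2\At_x\big(C^\sharp(z,\At_yv)^\top\big),
\]
and likewise for $\omega_z\omega_xy$. As $\tilde Q$ vanishes on vertical vectors, \eqref{e:chain}, the product rule and \eqref{e:gauss} give
\[
\nabla^v_x(\tilde Q^V_YZ)=(\nabla_x\tilde Q)_yz+(\dot\partial_{\At_xv}\tilde Q)_yz+\tilde Q_y\tilde Q_xz+\tilde Q_{\tilde Q_xy}z.
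\]
The last term is symmetric in $x,y$ and drops out. This proves $\{4'\}$.
\end{proof}

\begin{remark}\label{r:signs}
Theorem \ref{t:unified} and equations $\{0\}$, $\{1\}$, $\{2\}$, $\{4\}$ and $\{4'\}$ coincide with those of \cite{HJ}. The other four differ from the printed ones as follows.
\begin{enumerate}[(i)]
\item In $\{1'\}$, $\{2'\}$ and $\{3\}$, the terms quadratic in $\T$ and $\At$ appear there with the opposite sign. Our signs are the ones implied by the unified equation, on which both papers agree. The two versions are not equivalent, even for Riemannian metrics. To see this, consider $\R^3\times\R^2\to\R^3$ with the metric
\[
\textstyle\sum_i(\dif x^i)^2+\sum_{a,b}k_{ab}(\dif t^a+\theta^a)(\dif t^b+\theta^b),
\]
where $k_{ab}$ are functions and $\theta^a$ are one-forms on $\R^3$. At a given point, the symmetric map $\T_uw$ and the skew map $\At_xy$ can be prescribed freely through $\dif k_{ab}$ and $\dif\theta^a$, so the terms in question need not vanish.
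\item In $\{0'\}$, the letters $u$ and $w$ are interchanged there in the terms that contain $\hat Q$, $P$ or $C^\sharp$. Our order is the one obtained by substituting \cite[Proposition 9]{HJ} in $\{0\}$.
\end{enumerate}
\end{remark}

This completes the proof of the fundamental equations. As an application, \eqref{e:master} also yields the comparison of flag curvatures with the fibers and the base in \cite[Corollaries 7 and 8]{HJ}. When $\Delta_v(e)=L(v)g_v(e,e)-g_v(v,e)^2$ is not zero, the flag curvature is $K_v(e)=g_v(R_v(v,e)e,v)/\Delta_v(e)$.

\begin{corollary}\label{c:flag}
If $v$ is horizontal and $\Delta_v(x)\neq0$, then
\[
K_v(x)=\tilde K_{\tilde v}(\tilde x)-\frac{3g_v(\At_xv,\At_xv)}{\Delta_v(x)}.
\]
If $v$ is vertical and $\Delta_v(w)\neq0$, then
\begin{multline*}
K_v(w)=\hat K_v(w)-\frac{g_v(\T_ww,\T_vv)-g_v(\T_vw,\T_vw)}{\Delta_v(w)}\\
-\frac{g_v\big(P(w,w,\T_vv)-(\hat\nabla_v\hat Q)_ww,v\big)+C(w,\hat Q_vw,\T_vv)}{\Delta_v(w)}.
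\end{multline*}
\end{corollary}

\begin{proof}
By \eqref{e:metric}, $e(L(V))=2g_v(\nabla^v_eV,v)$ for every admissible $V$. Replacing $V$ by $V+tH$, differentiating at $t=0$ and comparing with \eqref{e:metric}, we get $g_v(P(v,e,h),v)=0$. Moreover, $g_v(\omega_hb,v)=-g_v(b,\chi_hv)$, because $v^\top$ is $0$ or $v$. So \eqref{e:master} gives
\begin{multline*}
\Delta_v(e)\big(K_v(e)-\check K_v(e)\big)=g_v(2\omega_ve-\chi_ev,\chi_ev)-g_v(\omega_ee,\chi_vv)\\
+g_v\big(\nabla^v_v(Q^V_EE)-\nabla^v_e(Q^V_VE)-P(e,e,\chi_vv),v\big).
\end{multline*}
If $v$ is horizontal, then $\nabla^v_vV=\chi_vv=0$ and $\omega_vx=-\At_xv$. By \eqref{e:D}, both $\tilde Q^V_VX$ and $g_V(\tilde Q^V_XX,V)$ vanish identically. Hence the second line is zero and the first formula follows.

If $v$ is vertical, \eqref{e:D} gives $\hat Q_vw=-C^\sharp(w,\T_vv)^\top$, so $g_V(\hat Q^V_V(\cdot),V)=0$ along the fiber. Therefore
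\begin{align*}
g_v(\nabla^v_v(\hat Q^V_WW),v)&=g_v((\hat\nabla_v\hat Q)_ww,v),\\
g_v(\nabla^v_w(\hat Q^V_VW),v)&=-g_v(\hat Q_vw,\xi_w)=C(w,\hat Q_vw,\T_vv),
\end{align*}
and the second formula follows.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AD}
{\sc J.~C. \'Alvarez Paiva and C.~E. Dur\'an}, {\em Isometric submersions of Finsler manifolds}, Proc. Amer. Math. Soc., 129 (2001), pp.~2409--2417.

\bibitem{DV}
{\sc C.~Dur\'an and H.~Vit\'orio}, {\em Moving planes, Jacobi curves and the dynamical approach to Finsler geometry}, Eur. J. Math., 3 (2017); arXiv:1701.01705.

\bibitem{Gray}
{\sc A.~Gray}, {\em Pseudo-Riemannian almost product manifolds and submersions}, J. Math. Mech., 16 (1967), pp.~715--737.

\bibitem{HJ22}
{\sc M.~Huber and M.~A. Javaloyes}, {\em The flag curvature of a submanifold of a Randers-Minkowski space in terms of Zermelo data}, Results Math., 77 (2022), Paper No.~124.

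\bibitem{HJ}
{\sc M.~Huber and M.~A. Javaloyes}, {\em The fundamental equations of a pseudo-Finsler submersion}, arXiv:2208.04839 (2022).

\bibitem{Jav19}
{\sc M.~A. Javaloyes}, {\em Anisotropic tensor calculus}, Int. J. Geom. Methods Mod. Phys., 16 (2019), 1941001.

\bibitem{Jav20}
{\sc M.~A. Javaloyes}, {\em Curvature computations in Finsler geometry using a distinguished class of anisotropic connections}, Mediterr. J. Math., 17 (2020), Paper No.~123.

\bibitem{Kob}
{\sc S.~Kobayashi}, {\em Differential geometry of complex vector bundles}, Iwanami Shoten and Princeton University Press, 1987.

\bibitem{ML}
{\sc M.-C. Mu\~noz-Lecanda}, {\em On some aspects of the geometry of non integrable distributions and applications}, arXiv:1808.06704 (2018).

\bibitem{ON}
{\sc B.~O'Neill}, {\em The fundamental equations of a submersion}, Michigan Math. J., 13 (1966), pp.~459--469.

\end{thebibliography}
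\end{document}
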